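\documentclass[11pt,reqno]{amsart}

\usepackage[centering,a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma,proposition}
\declaretheorem[sibling=theorem,style=definition]{question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cP}{$(\mathbf{P})$}
\newcommand{\cF}{$(\mathbf{F})$}
\newcommand{\cD}{$(\mathbf{D})$}

\title{Uniform factor-balancedness by cancellation of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Espinoza, Popoli, and Stipulanti proved that a linearly recurrent word is uniformly factor-balanced when the levels of a suitable $\mathcal{S}$-adic expansion are letter-balanced with a common constant.
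We give a one-page proof that uses no frequencies, no discrepancy, and no result on linearly recurrent words.
Two factors of the same length are cut into blocks, equal blocks are cancelled, and what remains is too small to hold many occurrences.
The same cancellation gives short proofs of their theorems on Arnoux--Rauzy words and on exponential factor complexity.
\end{abstract}

\maketitle

\noindent\textbf{Keywords}: Combinatorics on words, balancedness, uniform factor-balancedness, linearly recurrent words, substitutions, Arnoux--Rauzy words, factor complexity.

\medskip

\noindent\textbf{2020 Mathematics Subject Classification}: 68R15.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Morse and Hedlund~\cite{MH40} showed that two factors of equal length of a Sturmian word contain each letter equally often, up to an error of one.
Allowing any fixed error gives the \emph{letter-balanced} words.
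They include the Tribonacci word~\cite{RSZ10} and many other Arnoux--Rauzy words~\cite{BCS13}.

One can also count the occurrences of a longer word $u$.
An infinite word is \emph{factor-balanced} if the error is bounded for each $u$, and \emph{uniformly factor-balanced} if one bound serves for all $u$.
Fagnot and Vuillon~\cite{FV02} studied these errors for Sturmian words, and Adamczewski~\cite{Ada03} for fixed points of primitive substitutions.
Poirier and Steiner~\cite[Theorem~4.1]{PS24} proved that a proper $\cS$-adic language with letter-balanced levels is factor-balanced, with a bound that grows with the length of $u$.

A general criterion for a uniform bound is the main theorem of Espinoza, Popoli, and Stipulanti~\cite[Theorem~1.2]{EPS26}.
They applied their method to Arnoux--Rauzy words on at most three letters.
Bowley~\cite{Bow26} extended this application to all alphabets by proving a new letter-balance estimate, and relies on~\cite{EPS26} for the passage from letters to factors.
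The purpose of this note is to simplify that passage.

\subsection{Our contributions}

\textbf{First}, we give a short, self-contained proof of the criterion in the following form.
Conditions \cP, \cF, \cD\ and the constants $k,K,d$ attached to them are defined in Section~\ref{sec:sadic}.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $(\tau_n,a_n)_{n\ge0}$ be a congenial sequence that generates an infinite word $\bx=\bx^{(0)}$ and satisfies \cP, \cF, and \cD.
Suppose that each level $\bx^{(n)}$ is $B_n$-letter-balanced.
Then every level, and in particular $\bx$, is factor-balanced.
If $B_n\le B$ for all $n$, then every level is uniformly factor-balanced with constant
\[
(dB+2)\bigl(2K^{3k+4}+1\bigr).
\]
\end{restatable}

The statement in~\cite{EPS26} also assumes that $\bx$ is linearly recurrent, which we do not need.
We have not tried to optimize the constant.

The proof in~\cite{EPS26} compares the number of occurrences of $u$ with its expected value.
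This requires the equivalence between balancedness and bounded discrepancy, a formula for the frequency of $u$, and estimates for three error terms.
It also imports three facts on linearly recurrent words: comparability of the lengths of images, power-freeness, and an upper bound on frequencies.
We compare two factors directly with each other.
After blocks of equal type are cancelled, each factor is reduced to boundedly many intervals of small total length (Lemma~\ref{lem:cancel}).
The only quantity that then matters is the least distance $g$ between two occurrences of $u$.
If $g$ is not much smaller than $|u|$, these intervals hold boundedly many occurrences.
Otherwise the occurrences form an arithmetic progression.

Three ideas come from earlier work.
Using \cD\ at a level whose blocks have length comparable to $|u|$ is the idea of~\cite[Section~5]{EPS26}.
The closest precedent for Lemma~\ref{lem:cancel} is~\cite[Lemma~3.1 and Proposition~3.2]{PS24}, where two factors are also trimmed to the same number of blocks.
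The bound obtained there is proportional to the block length; keeping track of the leftover intervals lets us divide that length by $g$, and this is what gives uniformity.
The way we pass from a small $g$ to periodicity adapts the classical argument of Durand, Host, and Skau~\cite[Theorem~24]{DHS99}.

\textbf{Second}, Lemma~\ref{lem:cancel} also shortens the proofs of two further results, \cite[Theorems~1.4 and~1.5]{EPS26}.

\begin{restatable}{theorem}{arthm}\label{thm:AR}
Over two or three letters, the uniformly factor-balanced Arnoux--Rauzy words are exactly those with bounded weak partial quotients.
\end{restatable}

\begin{restatable}{theorem}{expthm}\label{thm:exp}
Some factor-balanced infinite word has exponential factor complexity.
\end{restatable}

Section~\ref{sec:open} states a question and Section~\ref{sec:prelim} fixes notation.
The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:cancel} and~\ref{sec:LR}.
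Theorems~\ref{thm:AR} and~\ref{thm:exp} are proved in Sections~\ref{sec:AR} and~\ref{sec:exp}.

\section{An open problem}\label{sec:open}

Let $C(h)$ be the least uniform balance constant valid for all ternary Arnoux--Rauzy words with weak partial quotients at most $h$.
Section~\ref{sec:AR} gives $(h-1)/2\le C(h)\le(6h+5)(2h+3)$.

\begin{question}
Does $C(h)$ grow linearly in $h$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and balancedness}

Alphabets are finite, and infinite words $\bx=x_0x_1\cdots$ are indexed by $\NN=\{0,1,\dots\}$.
We write $|v|_u$ for the number of occurrences of $u$ in $v$.
A nonempty word $u$ is \emph{$C$-balanced in $\bx$} if $\bigl||v|_u-|w|_u\bigr|\le C$ for all factors $v,w$ of $\bx$ of equal length.
We call $\bx$ \emph{$B$-letter-balanced} if each letter is $B$-balanced in it, \emph{factor-balanced} if each $u$ is $C_u$-balanced for some $C_u$, and \emph{uniformly factor-balanced with constant $C$} if each $u$ is $C$-balanced.

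An \emph{interval} is a finite set of consecutive elements of $\NN$.
A set $S\subseteq\NN$ is \emph{$C$-balanced} if $\bigl|\#(S\cap I)-\#(S\cap J)\bigr|\le C$ for all intervals $I,J$ of equal size.
It is \emph{$g$-separated} if distinct elements of $S$ differ by at least $g$.

Let $S_u$ be the set of positions at which an occurrence of $u$ starts in $\bx$.
The occurrences of $u$ in $x_i\cdots x_{i+N-1}$ are the elements of $S_u\cap[i,i+N-|u|]$.
So $u$ is $C$-balanced in $\bx$ whenever $S_u$ is $C$-balanced.

\subsection{\texorpdfstring{$\cS$}{S}-adic representations}\label{sec:sadic}

Let $\tau_n\colon\cA_{n+1}^*\to\cA_n^*$ be substitutions and let $a_n\in\cA_n$.
The sequence $(\tau_n,a_n)_{n\ge0}$ is \emph{congenial} if $\tau_n(a_{n+1})$ begins with $a_n$ for all $n$.
Put $\tau_{n,m}=\tau_n\circ\dots\circ\tau_{m-1}$, with $\tau_{n,n}$ the identity.
The \emph{levels} are the words $\bx^{(n)}=\lim_m\tau_{n,m}(a_m)$, and they satisfy $\bx^{(n)}=\tau_{n,m}(\bx^{(m)})$.
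The sequence \emph{generates} $\bx=\bx^{(0)}$.
We assume that $\bx$ is infinite, so all levels are infinite.
The conditions of~\cite{EPS26} are the following.
\begin{enumerate}
\item[\cP] For some $k\ge1$ and all $n$, every letter of $\cA_n$ occurs in $\tau_{n,n+k}(a)$ for every $a\in\cA_{n+k}$.
\item[\cF] There are finitely many distinct $\tau_n$. We fix $K$ and $d$ such that $|\tau_n(a)|\le K$ and $\#\cA_n\le d$ for all $n$ and $a$.
\item[\cD] Each $\tau_n$ is \emph{decisive} in $\bx^{(n+1)}$: there is a map $r_n\colon\cA_{n+1}\to\cA_n$ such that $\tau_n(b)$ begins with $r_n(a)$ whenever $ab$ is a factor of $\bx^{(n+1)}$.
\end{enumerate}
In~\cite{EPS26}, $r_n(a)$ may be a longer word; we only keep its first letter.
No letter is erased under these conditions, since each letter of $\cA_{n+1}$ recurs in $\bx^{(n+1)}$ by \cP\ and so has a nonempty image by \cD.

\subsection{Blocks}

The factorization $\bx=\tau_{0,n}(\bx^{(n)})$ cuts $\NN$ into consecutive intervals, the \emph{$n$-blocks}.
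The \emph{type} of the $t$-th one is the $t$-th letter of $\bx^{(n)}$, and on an $n$-block of type $a$ the word $\bx$ reads $\tau_{0,n}(a)$.
The \emph{$n$-address} of a position consists of the type of the $n$-block containing it and its offset in that block.
Put $M_n=\max_a|\tau_{0,n}(a)|$.
Then $M_0=1$, and $(M_n)$ is unbounded because $\bx$ is infinite.
The three conditions enter only through the following consequences.
\begin{itemize}
\item By \cP, every $(n+k)$-block contains an $n$-block of each type.
\item By \cF, we have $M_{n+1}\le KM_n$.
\item By \cD, the type of an $(n+1)$-block determines the type of the $n$-block that follows it.
\end{itemize}

\section{Cancellation of blocks}\label{sec:cancel}

\begin{lemma}\label{lem:cancel}
Let $\by$ be a $B$-letter-balanced infinite word over at most $d$ letters.
Cut $\NN$ into consecutive nonempty blocks of size at most $M$, and give the $t$-th block the type $y_t$.
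Let $S\subseteq\NN$ be $g$-separated.
If blocks of equal type have equal size and contain equally many elements of $S$, then $S$ is $(dB+2)(M/g+1)$-balanced.
\end{lemma}

\begin{proof}
Let $I,J$ be intervals of equal size.
Say that $I$ contains exactly $t$ whole blocks and $J$ at least $t$.
The types of the $t$ blocks of $I$ and of the first $t$ blocks of $J$ spell two factors of $\by$ of length $t$.
Cancel these blocks in pairs of equal type, one from $I$ and one from $J$, for as long as possible.
On each side at most $B$ of the $t$ blocks survive for each type, so at most $dB$ in all.
The remaining parts $I'$ of $I$ and $J'$ of $J$ satisfy
\[
\#I'=\#J'
\quad\text{and}\quad
\#(S\cap I)-\#(S\cap J)=\#(S\cap I')-\#(S\cap J').
\]
Since $I$ meets at most $t+2$ blocks, $I'$ meets at most $dB+2$, so $\#J'=\#I'\le(dB+2)M$.
Each of $I'$ and $J'$ is a disjoint union of at most $dB+2$ intervals: the surviving blocks, and the parts before and after the $t$ chosen blocks.
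An interval of size $s$ contains at most $s/g+1$ elements of $S$.
Hence $\#(S\cap I')$ and $\#(S\cap J')$ both lie between $0$ and $(dB+2)(M/g+1)$.
\end{proof}

\section{Factor-balancedness under Conditions (P), (F), and (D)}\label{sec:LR}

In this section we assume \cP, \cF, and \cD.

\mainthm*

We first choose the level at which to look.

\begin{lemma}\label{lem:level}
For each $\ell\ge1$ there is an $n$ such that $M_n\le K^{k+2}\ell$ and, for all $t\in\NN$, the word $x_t\cdots x_{t+\ell}$ depends only on the $n$-address of $t$.
\end{lemma}

\begin{proof}
Take the least $j$ with $M_j\ge\ell$, and put $n=j+k+1$.
By \cF, we have $M_j\le K\ell$, and so $M_n\le K^{k+2}\ell$.
By \cP, each $(n-1)$-block contains a $j$-block of size $M_j\ge\ell$.
By \cD, the type of an $n$-block therefore determines the $\ell$ letters that follow it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
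The sequence $(\tau_m,a_m)_{m\ge n}$ generates $\bx^{(n)}$ and satisfies the hypotheses with the same $k,K,d$.
So it is enough to treat $\bx$.
Let $u$ be a nonempty word.
We may assume that $S_u$ has at least two elements, as otherwise it is $1$-balanced.
Choose $i,\,i+g\in S_u$ with $g\ge1$ minimal, so that $S_u$ is $g$-separated.

\emph{Case 1: $|u|<2K^{2k+2}g$.}
Take $n$ from Lemma~\ref{lem:level} with $\ell=|u|$.
Whether a position lies in $S_u$ depends only on its $n$-address, so $n$-blocks of equal type contain equally many elements of $S_u$.
Also $M_n\le K^{k+2}|u|<2K^{3k+4}g$.
By Lemma~\ref{lem:cancel} with $\by=\bx^{(n)}$, the set $S_u$ is $(dB_n+2)(2K^{3k+4}+1)$-balanced.

\emph{Case 2: $|u|\ge2K^{2k+2}g$.}
Take $n$ from Lemma~\ref{lem:level} with $\ell=g$.
Whether $x_t=x_{t+g}$ depends only on the $n$-address of $t$.
This equality holds for all $t\in[i,i+|u|)$, because $u$ occurs at $i$ and at $i+g$.
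Since $|u|\ge2K^kM_n\ge2M_{n+k}$, that interval contains a whole $(n+k)$-block, so by \cP\ it contains every $n$-address.
Hence $x_t=x_{t+g}$ for all $t\in\NN$.
The $g$-separated set $S_u$ is then a residue class modulo $g$, and so it is $1$-balanced.

In both cases $u$ is $(dB_n+2)(2K^{3k+4}+1)$-balanced in $\bx$ for some $n$.
This proves both assertions.
\end{proof}

\section{Uniform factor-balancedness in Arnoux--Rauzy words}\label{sec:AR}

Let $\cA$ have $d\ge2$ letters.
For $a\in\cA$, define $\sigma_a$ by $a\mapsto a$ and $b\mapsto ab$ for $b\ne a$.
If every letter occurs infinitely often in $(a_n)_{n\ge0}$, the congenial sequence $(\sigma_{a_n},a_n)_{n\ge0}$ generates a \emph{standard Arnoux--Rauzy word}.
Its \emph{weak partial quotients} are the lengths of the maximal runs of equal letters in $(a_n)$.
Standard words contain every letter, are recurrent, and are not eventually periodic.
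Every Arnoux--Rauzy word has the same factors as a standard one~\cite{AR91}, so only these need to be considered.
(The conjugate substitutions $b\mapsto ba$ used in~\cite{BCS13,EPS26} give the same factors.)

\arthm*

We separate the part of the proof that does not depend on $d$.
The description of $S_u$ in it is essentially due to Justin and Vuillon~\cite{JV00}, and the desubstitution is the usual one, as in~\cite{BCS13}.

\begin{proposition}\label{prop:AR}
Let $\bx$ be a standard Arnoux--Rauzy word on $d$ letters.
\begin{enumerate}
\item If $\bx$ is uniformly factor-balanced with constant $C$, then its weak partial quotients are at most $2C+1$.
\item If its weak partial quotients are at most $h$ and all its levels are $B$-letter-balanced, then $\bx$ is uniformly factor-balanced with constant $(dB+2)(2h+3)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $a_n=\dots=a_{n+2t-1}=a$ with $t\ge1$.
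Then $a^{2t}$ occurs in $\bx^{(n)}$, so $w^{2t}$ occurs in $\bx$, where $w=\tau_{0,n}(a)$.
Put $q=|w|$ and choose $j\ge tq$ with $x_j\ne x_{j+q}$.
The factor read on $[j-(t-1)q,\,j+(t+1)q)$ has length $2tq$.
It does not contain $w^{t+1}$, since any occurrence would cover both $j$ and $j+q$.
But $w^{2t}$ contains $w^{t+1}$ at least $t$ times.
Hence $t\le C$.

(2) Let $m_n$ be the least size of an $n$-block.
We have $\tau_{0,n+1}(a_n)=\tau_{0,n}(a_n)$ and $\tau_{0,n+1}(b)=\tau_{0,n}(a_n)\tau_{0,n}(b)$ for $b\ne a_n$.
Thus $m_{n+1}=|\tau_{0,n}(a_n)|\ge m_n$ and $M_{n+1}\le M_n+m_{n+1}$, and $m_{n+2}\ge2m_n$ whenever $a_{n+1}\ne a_n$.
It follows that $m_{n+h+1}\ge2m_n$ for all $n$, so
\[
M_n\le m_0+\dots+m_n\le2(h+1)m_n.
\]
Let $E_n$ be the set of first positions of $n$-blocks.
It is $m_n$-separated and meets each $n$-block once, so it is $(dB+2)(2h+3)$-balanced by Lemma~\ref{lem:cancel}.

We claim that for each nonempty factor $u$ there are $n,c\ge0$ with $S_u=c+E_n$.
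This suffices: $\bx$ is recurrent, so any two factors can be read at positions beyond $c$.

For a factor $v$ of $\bx^{(n)}$, let $E_n(v)\subseteq E_n$ correspond to the positions of $\bx^{(n)}$ at which $v$ starts.
Then $E_0(u)=S_u$, and $E_n(\varepsilon)=E_n$ for the empty word $\varepsilon$.
Put $a=a_n$.
In $\bx^{(n)}=\sigma_a(\bx^{(n+1)})$, the images of letters start exactly at the occurrences of $a$, and every other letter lies between two $a$'s.
Given $v\ne\varepsilon$, add an $a$ at each end of $v$ that lacks one.
The result is $\sigma_a(v')a$ for a factor $v'$ of $\bx^{(n+1)}$, and its occurrences correspond exactly to those of $v'$.
Hence $E_n(v)$ is the translate of $E_{n+1}(v')$ by $0$ or by $|\tau_{0,n}(a)|$.
Moreover $|v'|=|v|-|v|_a+|v|_{aa}$.
So $|v'|<|v|$ if $a$ occurs in $v$, while otherwise $v$ is a single letter and $v'=v$.
Every letter occurs infinitely often in $(a_n)$, so iterating from $u$ leads to $\varepsilon$.
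This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AR}]
Necessity is Proposition~\ref{prop:AR}(1).
Conversely, if the weak partial quotients of $\bx$ are at most $h$, the same holds for every level.
For $d=2$ the levels are Sturmian, hence $1$-letter-balanced~\cite{MH40}.
For $d=3$, an Arnoux--Rauzy word with weak partial quotients at most $h$ is $(2h+1)$-letter-balanced~\cite[Theorem~7]{BCS13}.
Now apply Proposition~\ref{prop:AR}(2).
\end{proof}

\section{Factor-balancedness and factor complexity}\label{sec:exp}

The \emph{factor complexity} $p_\bx(N)$ is the number of factors of $\bx$ of length $N$.

\expthm*

As in~\cite{EPS26}, we use left-proper substitutions whose images all have the same letter counts.
The particular choice below is a variant of Grillenberger's construction by permutations~\cite{Gri73}.

\begin{proof}
Let $\cA_0$ have $16$ letters.
Given $\cA_n$, pick $a_n\in\cA_n$.
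Let $\tau_n$ map a new alphabet $\cA_{n+1}$ bijectively onto the words that begin with $a_n$ and contain each letter of $\cA_n$ exactly once.
Let $\bx$ be the word generated by $(\tau_n,a_n)_{n\ge0}$, and put $d_n=\#\cA_n$.
Then $d_{n+1}=(d_n-1)!\ge16$, and all $n$-blocks have size $M_n=d_0\cdots d_{n-1}\ge16^n$.

Each $\bx^{(n)}$ is a concatenation of permutations of $\cA_n$.
So a factor of length $N$ contains each letter $N/d_n$ times, up to an error of $2$, and $\bx^{(n)}$ is $4$-letter-balanced.
Given $u$, choose $n$ with $M_n\ge|u|$.
Every $(n+1)$-block is followed by $\tau_{0,n}(a_n)$, so its type determines how many elements of $S_u$ it contains.
Lemma~\ref{lem:cancel} with $g=1$ shows that $u$ is balanced in $\bx$.

The words $\tau_{0,n}(a)$, for $a\in\cA_n$, are distinct factors of $\bx$, so $p_\bx(M_n)\ge d_n$.
From $m!\ge(m/e)^m$ we get $\log d_{n+1}\ge d_n(\log d_n-2)$, that is,
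\[
\frac{\log d_{n+1}}{M_{n+1}}\ge\frac{\log d_n}{M_n}-\frac{2}{M_n}.
\]
Hence $(\log d_n)/M_n\ge\log16-32/15>1/2$ for all $n$.
Since $p_\bx$ is submultiplicative, $\frac1N\log p_\bx(N)$ converges, and its limit is at least $1/2$.
\end{proof}

\end{document}
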